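# Hypostatic critical jamming in continuous constraint satisfaction problems with rough constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random constraint satisfaction problems (CSP) with continuous variables jam at their SAT/UNSAT threshold. In the mean field models solved so far, power laws in the gaps and forces come with isostaticity and with the exponents of hard spheres. We show that this universality rests on the smoothness of the constraints. We consider Gaussian constraints whose gradients have Hölder exponent $s\in(0,1)$, and we analyze the minimizers of the replica functional without assuming a scaling form. Jamming always involves infinitely many steps of replica symmetry breaking. For $s\le1/2$ at any margin, and for any $s$ at large margin, it is hypostatic and nevertheless critical. The cage exponent is $\kappa=2/(1+s)$, and the gap and force exponents obey $1-\gamma=s(1+\theta)$. This gives a line of new universality classes. Infinitely wide tree-like ReLU networks have $s=1/2$, hence $\kappa=4/3$ and $\gamma=(1-\theta)/2$.

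## I. Introduction

The jamming of spheres is described by three nontrivial exponents. Small gaps have density $h^{-\gamma}$, weak forces have density $f^{\theta}$, and the cage size vanishes with the reduced pressure as $p^{-\kappa}$. In infinite dimension jamming is isostatic, with $\gamma=0.41269\ldots$, $\theta=0.4231\ldots$ and $\kappa=1.4157\ldots$ [1]. These values saturate Wyart's stability bound $\gamma\ge1/(2+\theta)$ [2], and they reappear in the non-convex perceptron [3]. Franz, Parisi, Sevelev, Urbani and Zamponi [4] derived the scaling solution of the perceptron on both sides of the threshold and conjectured that it describes a large class of non-convex CSPs. They left open whether other classes exist, and which features of a model would select them.

Later work has reinforced the single-class picture. The sphere exponents were found for multi-body constraints [5] and for multilayer networks whose jamming is isostatic [6]. Parisi and Zamponi proved $\gamma=1/(2+\theta)$ from the scaling equations [7]. A recent preprint proves the gap and force laws for the microscopic perceptron at margin $-1$ [8]. Hypostatic jamming, as for non-spherical particles, was instead found to have no such power laws [9]. Simulations of deep networks do not fit this picture: they show hypostatic jamming together with power laws whose exponents depend on the activation function [10].

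Here we answer the question of Ref. [4] by exhibiting a feature that changes the class, namely the regularity of the constraints, and by solving the classes that it produces. They include the infinitely wide ReLU tree committee machine, whose threshold was computed in Refs. [11,12].

Our starting point, as in Refs. [4,12], is the replica functional. We do not prove that it gives the $N\to\infty$ limit for nonlinear constraints. The theorems below concern its minimizers, and are proved using standard facts on parabolic equations and one-dimensional diffusions. Several tools are borrowed. The diffusion representation of the Parisi equation is that of Ref. [13], and the scaling equations are those of Refs. [1,4]. The description of forces by a martingale, the barriers of Lemma 1(a), the spectral form of the scaling equations and the two scales used in Theorem 2 appear, for the perceptron, in Ref. [8]. What is new is the mechanism that selects $\kappa$, together with its consequences.

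In Sec. II we define the model and give its variational equations. In Sec. III we determine the isostaticity index and the exponents. Sec. IV lists open problems, and the Appendices contain the technical estimates.

## II. The model and its basic equations

### A. Rough constraints

We seek $X\in\mathbb R^N$ with $|X|^2=N$ such that $g_\mu(X)>\sigma$ for $\mu=1,\dots,\alpha N$. The $g_\mu$ are independent centered Gaussian fields with

$$\overline{g_\mu(X)g_\mu(Y)}=\xi(X\cdot Y/N),\qquad \xi(q)=\sum_{n\ge1}a_nq^n,\quad a_n\ge0,\quad \xi(1)=1. \tag{1}$$

The perceptron is $\xi(q)=q$. Throughout we write $\delta=1-q$, and we assume

$$\xi''(q)\sim A\,\delta^{\,s-1}\quad(q\to1),\qquad A>0,\quad 0<s<1. \tag{2}$$

This holds, for instance, if $a_n\propto n^{-2-s}$. Then $\xi'(1)$ is finite, and the gradient of $g_\mu$ changes by order $\ell^s$ over a relative distance $\ell$.

A tree committee machine whose width is sent to infinity after $N$ has the same replica functional, with $\xi$ the centered and normalized kernel of its activation [11,12]. For ReLU,

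$$\xi(q)=\frac{\sqrt{1-q^2}+q(\pi-\arccos q)-1}{\pi-1},\qquad \xi''(q)=\frac1{(\pi-1)\sqrt{1-q^2}}, \tag{3}$$

so that $s=1/2$.

### B. Replicated entropy and jamming limit

The disorder average replaces $Q_{ab}$ by $\xi(Q_{ab})$ in the constraint term of the perceptron action. The entropy of solutions is then [4,12] the infimum of

$$\mathcal S[x]=\frac12\int_0^1\Big(\frac1{\lambda(q)}-\frac1{1-q}\Big)dq+\alpha f(0,-\sigma),\qquad\lambda(q)=\int_q^1x(q')\,dq', \tag{4}$$

$$\dot f=-\tfrac12\xi'(q)\,\big(f''+x(q)f'^2\big),\qquad f(1,h)=\ln\mathbf 1_{h>0}. \tag{5}$$

Here $x\ge0$ is nondecreasing and equals 1 from some point $q_M<1$ on. Dots denote $q$-derivatives. Primes denote $h$-derivatives, except on $\xi$.

Near jamming $\lambda(0)$ vanishes and must be scaled out. We call *profile* a positive, concave, nonincreasing function $\lambda$ on $[0,1)$, and we set

$$y=-\dot\lambda,\qquad L=\lambda(1^-),\qquad\Lambda(q)=\xi'(1)L+\int_q^1\xi'y=\xi'(q)\lambda(q)+\int_q^1\xi''\lambda. \tag{6}$$

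For a profile, $f$ solves Eq. (5) with $y$ in place of $x$ and $f(1,h)=-h_-^2/2\Lambda(1)$, where $h_-=\max(-h,0)$. For $L=0$ this is understood as a limit (Appendix A), which gives back Eq. (5) in the SAT phase. Multiplying $\lambda$ by a constant divides $f$ by that constant. The threshold is

$$\alpha_J=\inf_\lambda\frac{\mathcal A[\lambda]}{\mathcal B[\lambda]},\qquad\mathcal A=\frac12\int_0^1\frac{dq}{\lambda},\qquad\mathcal B=-f(0,-\sigma). \tag{7}$$

Appendix B shows that this infimum is attained, and that $\alpha_J$ is the point where the entropy diverges to $-\infty$. We call a minimizer of Eq. (7) a *jamming profile*.

### C. Gaps, forces and contacts

Introduce

$$t=1-\xi(q),\quad \tau=-\ln t,\quad u=\frac h{\sqrt t},\quad m=\Lambda f'=\sqrt t\,\mu,\quad F=-m',\quad r=\frac{ty}\Lambda .$$

Since $y$ is nondecreasing, $0\le r\le1$. Equation (5) becomes

$$\partial_tm=\tfrac12m''+\frac rt\,m(1+m'),\qquad m|_{t=0}=h_-. \tag{8}$$

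Let $Z$ be a standard Gaussian variable, with density $\phi$ and distribution function $\Phi$. Put $\mu_0(u)=\mathbb E(u+Z)_-$ and $\mu_1=\phi/\Phi$.

**Lemma 1** (proved in Appendix A).

(a) $m$ is nondecreasing in the function $r$, and $\mu_0\le\mu\le\mu_1$.

(b) $F\in[0,1]$ is nonincreasing in $h$. Uniformly in $r$ and $t$, it tends to $1$ as $u\to-\infty$, tends to $0$ as $u\to+\infty$, and stays away from both values for bounded $u$.

(c) For $r\equiv\rho$ constant, $\mu=\bar\mu(u)$ does not depend on $t$. If $r(t)\to\rho<1/2$ as $t\to0$, then $\mu(t,\cdot)\to\bar\mu$ uniformly.

The distribution $P(q,h)$ of Ref. [4] is the law of the diffusion

$$dh_q=\xi'y\,w_q\,dq+\sqrt{\xi'}\,dB_q,\qquad h_0=-\sigma,\qquad w_q=f'(q,h_q). \tag{9}$$

With $F_q=F(q,h_q)$, Itô's formula gives

$$dw_q=-\frac{\sqrt{\xi'}F_q}{\Lambda}\,dB_q,\qquad dF_q=-\frac{\xi'y}\Lambda F_q(1-F_q)\,dq+\text{martingale}. \tag{10}$$

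Thus $w\ge0$ is a martingale and $F$ is a bounded supermartingale, and both converge as $q\to1$. The limit $h_1$ is the gap. The limit $w_1$ is the contact force up to normalization, since on the contact side $w\simeq|h|/\Lambda$ is the force variable of Ref. [4].

In the time $\tau$, the rescaled field obeys

$$du=b_\tau(u)\,d\tau+dB_\tau,\qquad b_\tau=u/2+r\mu. \tag{11}$$

Its drift is bounded on compact sets, so it cannot remain in one forever. By Lemma 1(b), either $F_q\to0$ and $u\to+\infty$, or $F_q\to1$ and $u\to-\infty$. The probability of the second event is the fraction of contacts,

$$z=\lim_{q\to1}\mathbb EF_q=\lim_{q\to1}\mathbb EF_q^2 ,$$

and $c=\alpha_Jz$ is the isostaticity index.

### D. Variational equations

Let $\Sigma\subset(0,1)$ be the set of points of increase of $y$, and define

$$\Gamma=\alpha\xi'\,\mathbb Ew_q^2,\qquad D=\int_0^q\frac{dq'}{\lambda^2},\qquad G=\Gamma-D.$$

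**Lemma 2** (proved in Appendix B). For a jamming profile, with $\alpha=\alpha_J$, or for a minimizer of Eq. (4), one has $G=0$ and $\dot G\le0$ on $\Sigma$. The integral of $G$ between two points of $\Sigma$ vanishes. If a jamming profile has $L>0$, then also $G(1)=0$ and $\int_q^1G\ge0$ for all $q$.

By Eq. (6), $\eta=\xi'\lambda/\Lambda$ lies between $\xi'(q)/\xi'(1)$ and 1, so $1-\eta=O(\delta^s)$. Equation (10) gives

$$\dot G=\alpha\,\xi''\,\mathbb Ew_q^2-\frac{1-R}{\lambda^2},\qquad R=\alpha\eta^2\,\mathbb EF_q^2. \tag{12}$$

The condition $\dot G\le0$ is the stability of the replicon. The term in $\xi''$ is absent in the perceptron and is irrelevant for smooth multi-body constraints [5]. Here it diverges.

Finally, integrating $\frac d{dq}(\Gamma/\xi')=R/(\xi'\lambda^2)$ gives, for $q>q_0$,

$$\Gamma(q)\le\frac{\xi'(1)}{\xi'(q_0)}\Big[\Gamma(q_0)+D(q)\sup_{[q_0,q]}R\Big]. \tag{13}$$

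## III. Critical properties of the SAT-UNSAT transition

### A. Marginal stability and the isostaticity index

**Theorem 1.** Assume Eq. (2), and let $\sigma$ be arbitrary. Every jamming profile has $L=0$, and $\Sigma$ accumulates at $q=1$. One of two cases occurs.

**(H)** $c<1$. Then $W=\lim_{q\to1}\mathbb Ew_q^2$ is finite, and

$$\lambda(q)^2\xi''(q)\to\frac{1-c}{\alpha_JW},\qquad y(q)\sim y_J\,\delta^{-1/\kappa},\qquad\kappa=\frac2{1+s}, \tag{14}$$

for some $y_J>0$.

**(I)** $c=1$. Then $\lambda/\sqrt\delta\to\infty$ and $\int_0^1\xi''y\,dq<\infty$.

Case (I) is impossible if $s\le1/2$. It is also impossible, for any $s$, if $\mathbb E(\sigma+Z)_+^2>\xi'(1)$.

*Proof.* **Infinitely many steps.** Suppose $L>0$. Since $\mathbb Ew_q^2\ge w_0^2>0$, Eq. (12) gives $\dot G\to+\infty$. With $G(1)=0$, this makes $G$ negative near $q=1$, against Lemma 2. Hence $L=0$. Since $\mathcal A$ is finite, $y$ must be unbounded, so $\Sigma$ accumulates at 1. Along $\Sigma$ we have $R\le1$, and $R\to c$. Therefore $c\le1$.

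**The case $c<1$.** Choose $q_0$ so close to 1 that the coefficient of $D$ in Eq. (13) is smaller than 1. Since $\Gamma=D$ on $\Sigma$, both are bounded. Thus $W<\infty$, and $G(1^-)=0$. Put

$$\rho=\frac{1-s}2,\qquad C_0^2=\frac{1-c}{\alpha_JWA}.$$

Equation (12) then reads

$$\frac{\dot G}{1-c}=\frac{1+o(1)}{C_0^2\,\delta^{2\rho}}-\frac{1+o(1)}{\lambda^2}. \tag{15}$$

On $\Sigma$ this gives $\lambda\le(1+o(1))C_0\delta^\rho$. Between consecutive points of $\Sigma$, $\lambda$ is affine while $\delta^\rho$ is concave. The bound therefore holds for all $q\to1$.

Take any points $1-\delta_n\in\Sigma$ with $\delta_n\to0$, and set $\ell_n(v)=\lambda(1-\delta_nv)/(C_0\delta_n^\rho)$ for $0<v\le1$. We have just shown that $\ell_n\le(1+o(1))v^\rho$. The integral of $\dot G$ from $1-\delta_n$ to 1 vanishes, so Eq. (15) also gives

$$\int_0^1\ell_n^{-2}dv\to\int_0^1v^{-2\rho}dv .$$

These two facts force $\ell_n\to v^\rho$ in measure, and then pointwise on $(0,1]$, because $\ell_n$ is monotone.

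The limit is not affine on any interval. Hence the values of $\delta$ at the two ends of a gap of $\Sigma$ have a ratio tending to 1. It follows that $\lambda\sim C_0\delta^\rho$ for all $q\to1$. Since $y$ is monotone, this equivalence can be differentiated, giving $y\sim\rho C_0\delta^{\rho-1}$. This is Eq. (14).

**The case $c=1$.** With probability $z>0$ we have $u\to-\infty$, hence $\mu=w\Lambda/\sqrt t\to\infty$, while $w$ converges. Thus $\Lambda/\sqrt t\to\infty$, that is, $\lambda^2/\delta\to\infty$.

Let $I=\mathbb EF_q-z\ge0$. Equation (10) gives $\frac d{dq}(I/\Lambda)=\xi'y\,(\mathbb EF_q^2-z)/\Lambda^2$, and therefore

$$y\,\frac d{dq}\frac G{\xi'}=\alpha_J\frac d{dq}\frac I\Lambda+\frac y{\xi'}\Big[\frac{\xi''D}{\xi'}-\frac{1-c\,\eta^2}{\lambda^2}\Big]. \tag{16}$$

Between two points of $\Sigma$ the left side integrates to zero, by parts, because $G$ vanishes on the support of $dy$. For $c=1$, the last term in the bracket is $O(\delta^s/\lambda^2)=o(\delta^{s-1})$. The bracket thus exceeds a positive multiple of $\xi''$ near $q=1$. For $q_1<q_2$ in $\Sigma$ and close to 1, we obtain

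$$\frac{I(q_2)}{\Lambda(q_2)}+C^{-1}\int_{q_1}^{q_2}\xi''y\,dq\le\frac{I(q_1)}{\Lambda(q_1)}. \tag{17}$$

Here and below, $C$ denotes positive constants. Letting $q_2\to1$ shows that $\int\xi''y<\infty$.

**Exclusion of (I).** As $\xi''$ is nondecreasing, case (I) implies $\xi''\lambda\le\int_q^1\xi''y\to0$. Hence

$$\delta^{1/2}\ll\lambda\ll\delta^{1-s},$$

which requires $s>1/2$. Finally, the trial profile $\lambda\equiv1$ gives $c\le\alpha_J\le\xi'(1)/\mathbb E(\sigma+Z)_+^2$. ∎

Roughness is essential for case (H). Suppose that $\xi''(1)<\infty$, $L=0$ and $c<1$. The same argument gives $W<\infty$, so $\dot G\to-\infty$, and $G$ cannot vanish at points accumulating at 1. For smooth constraints, $L=0$ therefore forces isostaticity. For rough constraints, the missing fraction $1-c$ of contacts is compensated by the curvature term in Eq. (12). The resulting law $\lambda\propto(\xi'')^{-1/2}$ has the form familiar from spherical spin glasses [14].

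### B. Distributions of gaps and forces

Fix $0<\rho<1/2$. By Eq. (8), the function $\bar\mu$ of Lemma 1 solves

$$\tfrac12\bar\mu''+b\,\bar\mu'-(\tfrac12-\rho)\bar\mu=0,\qquad b=u/2+\rho\bar\mu, \tag{18}$$

where primes now denote $u$-derivatives. Let $\beta(\rho)$ be the lowest eigenvalue of $-\frac12\partial_u^2+\frac12(b^2+b')$ on $L^2(\mathbb R)$. Multiplying its ground state by $e^{-\int b}$ gives $\psi>0$ with

$$\tfrac12\psi''+b\psi'=-\beta\psi. \tag{19}$$

In the notation of Ref. [4], $\rho=1-1/\kappa$, $\mathcal M=-\bar\mu$, $p_0=\psi e^{2\int b}$ and $\beta=\frac12-a/\kappa$.

As $u\to\pm\infty$ we have $b=k_\pm u+o(1)$, with $k_+=\frac12$ and $k_-=\frac12-\rho$, and $b'$ is bounded. The standard asymptotics of a bound state in an asymptotically quadratic potential give

$$\chi\equiv\psi'/\psi\sim-2k_\pm u,\qquad\ln\psi\sim-k_\pm u^2. \tag{20}$$

**Theorem 2.** Let $L=0$ and $y\sim y_J\delta^{-1/\kappa}$ with $1<\kappa<2$, and put $\rho=1-1/\kappa$. Then $z=\mathbb P(h_1=0)=\mathbb P(w_1>0)>0$. As $\epsilon\to0$,

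$$\mathbb P(0<h_1\le\epsilon)=\epsilon^{1-\gamma+o(1)},\qquad\mathbb P(0<w_1\le\epsilon)=\epsilon^{1+\theta+o(1)},$$

where

$$1-\gamma=2\beta(\rho),\qquad1+\theta=\frac{2\beta(\rho)}{1-2\rho}. \tag{21}$$

*Proof.* We have $\Lambda\sim Ct^\rho$ and $r\to\rho$. Lemma 1(c) gives $|b_\tau-b|\le o(1)(1+|u|)$. By Eq. (10), the quadratic variation of $w$ on $[q,1]$ is at most

$$\int_0^t\frac{dt'}{\Lambda^2}\sim\frac t{2k_-\Lambda^2}. \tag{22}$$

In particular $\mathbb Ew_1=w_0>0$. Also $h_1\ge0$, because $h_-\le m=\Lambda w\to0$. If $u\to-\infty$ then $h_1=0$, and if $u\to+\infty$ then $w_1=0$.

We show that the gap scale $\sqrt t$ and the force scale $\sqrt t/\Lambda$ both carry probability $t^{\beta+o(1)}$. For $\nu>0$, the generator $\mathcal L_\tau$ of Eq. (11) satisfies

$$\frac{\mathcal L_\tau\psi^\nu}{\psi^\nu}=-\nu\beta+\tfrac12\nu(\nu-1)\chi^2+\nu(b_\tau-b)\chi. \tag{23}$$

**Upper bounds.** Take $\nu<1$. By Eq. (20), the negative term in $\chi^2$ absorbs the last term, up to $o(1)$. For large $\tau$ the right side is thus at most $-\nu^2\beta$, where $\beta>0$ by Eq. (26) below. Hence $e^{\nu^2\beta\tau}\psi^\nu(u_\tau)$ is a supermartingale, and $\mathbb E\psi^\nu(u_\tau)\le Ct^{\nu^2\beta}$.

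Given $u_\tau=u$ with $\tau$ large, each of the following events has probability at most $C\psi^\nu(u)$.

1. The field later reaches 0. This follows from optional stopping.
2. For $u\ge0$, the event $h_1\le\sqrt t$. The drift in Eq. (9) is nonnegative, so this probability is at most $\Phi(1-u)$. Compare with Eq. (20).
3. For $u\le0$, the event $w_1\le\sqrt t/\Lambda$. The martingale starts above $|u|\sqrt t/\Lambda$. By Eq. (22), the probability is at most $\exp[-(k_--o(1))(|u|-1)_+^2]$. Compare again with Eq. (20).

A positive gap requires $u\to+\infty$, and a positive force requires $u\to-\infty$. Events 1 and 2 therefore cover $\{0<h_1\le\sqrt t\}$, while events 1 and 3 cover $\{0<w_1\le\sqrt t/\Lambda\}$. Averaging over $u$ and letting $\nu\uparrow1$ bounds both probabilities by $t^{\beta-o(1)}$.

Bounds 2 and 3 also show that, almost surely, $h_1>0$ when $u\to+\infty$ and $w_1>0$ when $u\to-\infty$. This identifies $z$.

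**Lower bounds.** Replace $\psi$ by the Dirichlet ground state of Eq. (19) on $[-K,K]$. Its eigenvalue $\beta_K$ decreases to $\beta$ as $K\to\infty$. For $\nu>1$, completing the square bounds Eq. (23) below by

$$-\nu\beta_K-\frac{\nu(b_\tau-b)^2}{2(\nu-1)}\ge-\nu^2\beta_K$$

for large $\tau$. The corresponding submartingale, killed at $\pm K$, gives

$$\mathbb P(|u_\tau|\le K)\ge C^{-1}t^{\nu^2\beta_K}. \tag{24}$$

Now condition on a value $|u_\tau|\le K$. The gap is positive with probability at least $\Phi(-K)$, and $\mathbb Eh_1=h+m\le C\sqrt t$. For the force, $\mathbb Ew_1\asymp\sqrt t/\Lambda$ and, by Eq. (22), $\mathbb Ew_1^2\le Ct/\Lambda^2$. By Cauchy–Schwarz, $w_1>0$ with probability bounded below.

Markov's inequality then shows that each of the events $\{0<h_1\le C\sqrt t\}$ and $\{0<w_1\le C\sqrt t/\Lambda\}$ has conditional probability bounded below. Let $\nu\downarrow1$ and $K\to\infty$ in Eq. (24). Since $\sqrt t/\Lambda\asymp t^{1/2-\rho}$, Eq. (21) follows. ∎

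### C. Relations between the exponents

**Bounds on $\beta$.** We show that

$$\tfrac12-\rho<\beta(\rho)<\tfrac12(1-\rho). \tag{25}$$

In this paragraph $F=-\bar\mu'$ and $g=-F'\ge0$. Equation (19) is equivalent to $(p_0'e^{-2\int b})'=2(b'-\beta)\psi$, and $p_0'e^{-2\int b}$ vanishes at $\pm\infty$. Hence

$$\beta=\frac{\int b'\psi\,du}{\int\psi\,du},\qquad b'=\tfrac12-\rho F, \tag{26}$$

which proves the lower bound. Since $b'-\beta$ changes sign once, from negative to positive, we also get $\zeta\equiv p_0'/p_0<0$.

Differentiating Eq. (18) gives $g'=-2bg+2\rho F(1-F)$. Moreover $\zeta'=-\zeta^2+2b\zeta+2(b'-\beta)$. The positive function $Y=\rho F(1-F)-\zeta g/2$ therefore satisfies

$$Y'=(\beta-\tfrac12-\rho+3\rho F)\,g-\zeta Y .$$

We have $\zeta=o(u)$ and $\int_0^\infty ug\,du<\infty$, so $Y\to0$ along a sequence $u\to+\infty$. Integrating, and using $\int g=1$, $\int Fg=\frac12$ and $-\zeta Y>0$, gives $0>\beta-\frac12+\frac\rho2$. This is the upper bound.

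**The hypostatic line.** In case (H), Theorem 2 applies with $1-2\rho=s$. We obtain

$$\boxed{\;\kappa=\frac2{1+s},\qquad\gamma=1-2\beta\Big(\frac{1-s}2\Big),\qquad1-\gamma=s\,(1+\theta)\;} \tag{27}$$

and, from Eq. (25),

$$\frac{1-s}2<\gamma<1-s,\qquad0<\theta<\frac{1-s}{2s}.$$

Both distributions are thus singular, although $c<1$. The exponents depend on $\xi$ and $\sigma$ only through $s$. By Theorem 1, every $\kappa\in(1,2)$ is realized.

The last relation in Eq. (27) has a simple heuristic reading. A displacement $\ell$ changes the gaps by $\ell$ and the forces by $\ell^s$. The relation says that it closes as many gaps as it opens contacts.

**ReLU networks.** For the kernel (3), at every margin,

$$c<1,\qquad\kappa=\frac43,\qquad\gamma=\frac{1-\theta}2,\qquad0<\theta<\frac12. \tag{28}$$

Since $\theta>0$, we have $\gamma<1/(2+\theta)$. Wyart's bound, whose derivation uses isostaticity, is strictly violated. Equation (28) instead saturates the inequality $\gamma\ge(1-\theta)/2$, obtained in Ref. [15] for localized excitations of sphere packings. Appendix C gives the estimates $\gamma\approx0.33$ and $\theta\approx0.34$, which are not rigorous.

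**Where the sphere class is excluded.** Suppose that a jamming profile is isostatic and has the power-law form $y\sim y_J\delta^{-1/\kappa}$ assumed in Ref. [4]. The condition $\int\xi''y<\infty$ requires

$$s>1/\kappa. \tag{29}$$

The isostatic hard-sphere solution is therefore impossible for all $s\le0.7063$.

No other isostatic power law is possible for $s\le2/3$. Indeed, $\lambda\gg\sqrt\delta$ gives $\kappa<2$, so Theorem 2 applies. Equations (10) and (24) give

$$I=\int_\tau^\infty r\,\mathbb EF(1-F)\,d\tau'\ge t^{\beta+o(1)},$$

while Eq. (17) gives $I=O(t^\rho)$ on $\Sigma$. Hence $\rho\le\beta<(1-\rho)/2$, that is, $\kappa<3/2$. Equation (29) then requires $s>2/3$.

### D. The approach to jamming from the SAT phase

So far $\kappa$ describes the function $y$ at the threshold. We now show that it also governs the cage size $1-q_M$ as a function of the reduced pressure $p=f'(0,-\sigma)$. As in Refs. [4,12], we take for granted that the infimum of Eq. (4) is attained for $\alpha<\alpha_J$.

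**Theorem 3.** Suppose that case (I) does not occur, for instance because $s\le1/2$. For any minimizers of Eq. (4), as $\alpha\uparrow\alpha_J$, the pressure diverges and

$$C^{-1}p^{-\kappa}\le1-q_M\le Cp^{-\kappa},\qquad\kappa=\frac2{1+s}.$$

*Proof.* Let $\varepsilon=\lambda(0)$, and from now on rescale $\lambda$ so that $\lambda(0)=1$. By Lemma 1(a), $p\asymp1/\varepsilon$. Appendix B shows that $\varepsilon\to0$. It also shows that, along subsequences, $\lambda$ converges to a jamming profile and $\mathbb EF_{q_0}$ converges for each $q_0<1$. It suffices to argue along such a subsequence. Since $y=1/\varepsilon$ above $q_M$, we have $q_M\to1$.

The limit profile has $c<1$, and $R(q)\le\alpha\,\mathbb EF_{q_0}$ for $q\ge q_0$ by the supermartingale property. We can therefore fix $q_0$ so that the coefficient of $D$ in Eq. (13) stays below 1, uniformly in $\alpha$. At $q_M\in\Sigma$ we have $\Gamma=D$, so $\Gamma(q_M)$ is bounded. On $[q_0,q_M]$, Eq. (12) becomes

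$$\dot G=A_1\delta^{-2\rho}-A_2\lambda^{-2},\qquad\rho=(1-s)/2, \tag{30}$$

where the functions $A_1,A_2$ lie between positive constants independent of $\alpha$.

Write $\lambda_M$ and $\delta_M$ for the values at $q_M$. The condition $\dot G(q_M)\le0$ gives $\lambda_M\le C\delta_M^\rho$. If $q_M$ is not isolated in $\Sigma$, then $\dot G(q_M)=0$, and the reverse bound follows as well.

Otherwise, let $q_1$ be the preceding point of $\Sigma$, with values $\lambda_1$ and $\delta_1$. It exists and tends to 1, because the points of increase of the limiting $y$ accumulate at 1. Parametrize the gap by $v=(q_M-q)/(q_M-q_1)$. With $k=\lambda_M/\lambda_1$, we have $\lambda=\lambda_1[k+(1-k)v]$ and $\delta\ge v\delta_1$.

Lemma 2 implies $\int_0^1\dot G\,dv=\int_0^1v\,\dot G\,dv=0$. The second identity and $\dot G(q_1)\le0$ give

$$\int_0^1\frac{v\,dv}{[k+(1-k)v]^2}\le C\lambda_1^2\delta_1^{-2\rho}\le C'.$$

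The integral diverges as $k\to0$, so $k$ is bounded below. The first identity provides a point of the gap where $\dot G\ge0$. There $\lambda\ge C^{-1}\delta_M^\rho$, and hence $\lambda_M\ge kC^{-1}\delta_M^\rho$.

In both cases $\lambda_M\asymp\delta_M^\rho$. Since $\lambda_M=\delta_M/\varepsilon$, we conclude that $\delta_M\asymp\varepsilon^{1/(1-\rho)}\asymp p^{-\kappa}$. ∎

## IV. Conclusions

Within the replica theory, critical jamming in non-convex continuous CSPs is not confined to the class of spheres, and it does not require isostaticity. The regularity of the constraints selects a line of classes, Eq. (27), on which infinitely wide ReLU tree networks sit at $\kappa=4/3$. The other expectation of Ref. [4], that non-convex jamming involves infinitely many steps of replica symmetry breaking, holds for every kernel satisfying Eq. (2). These results provide a solvable mechanism for the coexistence of hypostaticity and power laws seen in Ref. [10]. That comparison is only qualitative, since those networks are fully connected and out of equilibrium.

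Several questions remain open. For $1/2<s\le2/3$ we have excluded isostatic jamming only when it has power-law form. We expect the sphere class to survive at suitable negative margins when $s>0.7063\ldots$, so that Eq. (29) is a sharp criterion of Harris type, but we have not proved this. A microscopic proof along the lines of Ref. [8] would first require the replica formula for nonlinear $\xi$. Finally, a network of finite width should display a crossover between Eq. (28) and the behavior found in Ref. [6].

## Appendix A: Properties of the Parisi equation

Replace $r$ by 0 for $t<t_0$. Then $m=\sqrt t\,\mu_0$ up to time $t_0$. Afterwards Eq. (8) is a regular parabolic equation with smooth initial data. The functions $F$ and $m''$ satisfy

$$\partial_tF=\tfrac12F''+\tfrac rt\big[mF'+F(1-F)\big],\qquad\partial_tm''=\tfrac12m''''+\tfrac rt\big[mm'''+(1-3F)m''\big].$$

The maximum principle gives $0\le F\le1$ and $m''\ge0$. The difference $d=\tilde m-m$ of the solutions for $\tilde r$ and $r$ satisfies

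$$\partial_td=\tfrac12d''+\frac{\tilde r}t\big[\tilde md'+(1-F)d\big]+\frac{\tilde r-r}t\,m(1-F). \tag{A1}$$

Thus $m$ is nondecreasing in $r$. The functions $\sqrt t\mu_0\le\sqrt t\mu_1$ solve Eq. (8) for $r\equiv0$ and $r\equiv1$ respectively, which proves (a).

As $t_0\to0$ the solutions increase. By interior regularity, their limit solves Eq. (8), and we set $f=-\Lambda^{-1}\int_h^\infty m$. If $x=1$ near $q=1$, the Cole–Hopf formula shows that this limit is $f=\ln\Phi(h/\sqrt t)$ there, as Eq. (5) requires.

Statement (b) follows by bounding the slope of the convex function $\mu$ by its chords. One uses (a), the strict inequality $\mu_0>u_-$, and the fact that $\mu_1-u_-\to0$ at $\pm\infty$.

For $r\equiv\rho$ the construction is scale covariant, so $\mu$ does not depend on $t$. Convexity gives $|u|(1-F)\le\mu_1(0)$ for $u<0$, hence $m(1-F)\le C\sqrt t$ everywhere. Equation (A1) with $\tilde r\equiv\rho<1/2$ then yields

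$$\sup_h|d|\le Ct^\rho\int_0^t|r(t')-\rho|\,t'^{-1/2-\rho}\,dt'=o(\sqrt t),$$

which proves (c).

## Appendix B: Variations and compactness

**A comparison inequality.** Take two profiles $\lambda$ and $\tilde\lambda$, and drive their diffusions with the same Brownian motion. For $q_0<1$, Itô's formula and the martingale property of $w$ give

$$f(0,-\sigma)=\mathbb Ef(q_0,h_{q_0})-\tfrac12\int_0^{q_0}\xi'y\,\mathbb Ew^2,\qquad\mathbb E\,[w(\tilde h-h)]_{q_0}=\int_0^{q_0}\xi'\,\mathbb E\,w(\tilde y\tilde w-yw).$$

Using $w\tilde w-\tilde w^2/2\le w^2/2$, we obtain

$$\tilde f(0,-\sigma)-f(0,-\sigma)\le\tfrac12\int_0^{q_0}\xi'(\tilde y-y)\,\mathbb Ew^2+\mathbb E\big[\tilde f(q_0,\tilde h)-f(q_0,h)-w(\tilde h-h)\big]_{q_0}. \tag{B1}$$

By concavity of $f$, the last term is at most $\mathbb E(\tilde f-f)(q_0,\tilde h_{q_0})$. If $L,\tilde L>0$ we may take $q_0=1$. The last term is then at most $\frac12\xi'(1)(\tilde L-L)\mathbb Ew_1^2$, because $-h_-^2/2\Lambda=\min_{w\ge0}(wh+\Lambda w^2/2)$.

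**Proof of Lemma 2.** A jamming profile minimizes $\mathcal A-\alpha_J\mathcal B$. Consider an admissible variation $(\Delta y,\Delta L)$ that either leaves $\lambda$ unchanged near $q=1$ or starts from $L>0$. Equation (B1) and the first variation of $\int dq/\lambda$ give

$$\int_0^1G\,\Delta y\,dq+G(1)\,\Delta L\ge0 ,$$

where the second term is absent in the first case. The first case applies equally to Eq. (4).

Move a little of the mass of $dy$ from the neighborhood of a point of $\Sigma$ to any other point. The inequality shows that $\int_0^qG$ is maximal on $\Sigma$, which proves the first assertions. If $L>0$, take $\Delta L=\pm1$, and then $\Delta y=\mathbf 1_{[q,1]}$.

**Compactness.** Normalize $\lambda(0)=1$. Then $1-q\le\lambda\le1$ and $1\le\Lambda(0)\le\xi'(1)$. By Lemma 1(a), $\mathcal B$ lies between positive constants. Any sequence of such profiles has a subsequence converging on $[0,1)$ to a profile $\lambda$. Along it, $y_n\to y$ in $L^1[0,q_0]$ and $\Lambda_n(q_0)\to\Lambda(q_0)$.

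Suppose that $\mathcal A[\lambda]<\infty$. Since the drift in Eq. (9) is nonnegative, $h_-$ has uniformly Gaussian tails. Moreover $m\le h_-+1$ and $\int_u^\infty(\mu_1-\mu_0)\le C\ln(2+u_-)$. Applying Eq. (B1) in both directions gives, with $t_0=1-\xi(q_0)$ small,

$$\limsup_n|f_n(0,-\sigma)-f(0,-\sigma)|\le C\,\frac{t_0\ln(1/t_0)}{\Lambda(q_0)} .$$

The right side tends to zero along a sequence $q_0\to1$, since otherwise $\int dq/\lambda$ would diverge. Thus $\mathcal B[\lambda_n]\to\mathcal B[\lambda]$. Fatou's lemma for $\mathcal A$ then shows that the infimum in Eq. (7) is attained.

The same argument works from any starting point $(q,h)$. Since $f$ is concave and $f'$ is convex, the first two $h$-derivatives converge locally uniformly. By Gronwall's lemma for Eq. (9), $\mathbb EF_{q_0}$ converges too.

**Divergence of the entropy.** In Eq. (4), write $\lambda=\varepsilon\hat\lambda$ with $\hat\lambda(0)=1$. Then

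$$\varepsilon\,\mathcal S=\frac12\int_0^1\Big(\frac1{\hat\lambda}-\frac\varepsilon{1-q}\Big)dq-\alpha\,\mathcal B[\hat\lambda], \tag{B2}$$

with a nonnegative integrand. If $\mathcal S\to-\infty$ along a sequence, then $\varepsilon\to0$. By Fatou's lemma and the continuity of $\mathcal B$, every limit profile satisfies $\mathcal A\le\alpha\mathcal B$, with $\alpha$ the limiting density. This is impossible for $\alpha<\alpha_J$. For $\alpha=\alpha_J$, the limit is a jamming profile.

Conversely, take a jamming profile, which has $L=0$ by Theorem 1. Replace it by its chord on $[q_0,1]$ and multiply it by $(1-q_0)/\lambda(q_0)$. The result is admissible in Eq. (4). Taking the chord lowers $\Lambda$ and raises $r$, so it raises $\mathcal B$ by Lemma 1(a). At $\alpha=\alpha_J$ this trial function therefore has $\mathcal S\le\frac12\ln(1-q_0)$. As $q_0$ is arbitrary, $\inf\mathcal S\to-\infty$ when $\alpha\uparrow\alpha_J$.

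## Appendix C: Estimate of the ReLU exponents

This Appendix uses formal perturbation theory, and no theorem depends on it. The function $p_0$ is the ground state of $p\mapsto-\frac12p''+(bp)'$. At $\rho=0$ this operator has Hermite eigenfunctions, with eigenvalues $(n+1)/2$.

Write $\bar\mu=\mu_0+\rho\mu^{(1)}+\dots$. The first-order shift is $\mathbb E\mu_0'(Z)=-\frac12$. The second-order coefficient is

$$\beta_2=\mathbb E\,\mu^{(1)\prime}(Z)-2\int_0^1\frac{dv}v\,\mathrm{Cov}\big(\mu_0'(Z),\,Z_v\mu_0(Z_v)\big),$$

where $Z_v$ is a standard Gaussian with correlation $v$ with $Z$.

Put $J=\pi/3+\sqrt3/2$ and $V=\mathrm{Cl}_2(\pi/3)=1.01494\ldots$, with $\mathrm{Cl}_2$ the Clausen function. Duhamel's formula for Eq. (8) gives the first term:

$$\int_0^1\frac{dt}t\,\mathbb E(\mu_0\Phi)'\big(Z\sqrt{2/t-1}\big)=\frac1{2\pi}\int_{1/2}^1\frac{\sqrt{1-v^2}-\arccos v}{1-v}\,dv=\frac{J-2V}{2\pi}.$$

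Gaussian integration by parts gives the covariance as $v\sqrt{4-v^2}/4\pi+\arcsin(v/2)/2\pi$, so the second term is $-(J+V)/2\pi$. Hence

$$\beta(\rho)=\frac12-\frac\rho2-\frac{3V}{2\pi}\rho^2+O(\rho^3).$$

At this order $\beta(1/4)\approx0.345$. The hard-sphere solution provides the known value $\beta(\rho_*)=\rho_*=0.29365\ldots$ [1,8]. Matching it requires a cubic term $-0.70\rho^3$, which gives $\beta(1/4)\approx0.334$. Then $\gamma=1-2\beta\approx0.33$ and $\theta=4\beta-1\approx0.34$.
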